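\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\nin}{\par\noindent}
\newcommand{\bs}{\par\bigskip}
\newcommand{\ms}{\par\medskip}
\newcommand{\sk}{\par\smallskip}
\newcommand{\A}{{\mathbf A}}
\newcommand{\C}{{\mathbf C}}
\newcommand{\PP}{{\mathbf P}}
\newcommand{\Q}{{\mathbf Q}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\TT}{{\mathbf T}}
\newcommand{\QQ}{\overline{\mathbf Q}}
\newcommand{\Eb}{\overline{E}}
\newcommand{\Gb}{\overline{\Gamma}}
\newcommand{\Hc}{{\mathcal H}}
\newcommand{\Hilb}{{\rm Hilb}}
\newcommand{\les}{\leqslant}
\newcommand{\ges}{\geqslant}
\begin{document}
\title{Chains of rational curves through algebraic points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We construct an irreducible projective fourfold over the field of algebraic numbers in which any two algebraic points are joined by a chain of rational curves, although it is not rationally chain connected. More generally, rational chain connectedness of projective varieties can be tested on the points over an algebraically closed field if and only if this field has infinite transcendence degree. These examples are not normal. We also construct a smooth projective variety with a base point and a curve, such that a complex point of the curve is joined to the base point by a chain of rational curves exactly when it is algebraic.
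\end{abstract}
\maketitle

\centerline{\bf Introduction}
\bs\nin
Let $X$ be a projective variety over an algebraically closed field $k$. (Varieties are reduced and irreducible.) For an algebraically closed extension $\Omega$ of $k$ and $x,y\in X(\Omega)$, write $x\sim y$ if $x=y$ or if some connected finite union of rational curves on $X_\Omega$ contains $x$ and $y$. One calls $X$ {\it rationally chain connected} if $x\sim y$ for all $\Omega$ and all $x,y\in X(\Omega)$. For uncountable $k$ it is enough to check this for $\Omega=k$, see \cite[IV.3.6]{Ko}.
\sk
The same test fails over the algebraic closure of a finite field, as Bogomolov and Tschinkel \cite{BT} showed using Kummer surfaces. Their argument depends on the Frobenius morphism, and to our knowledge the question has remained open in characteristic zero, in particular for $k=\QQ$. We answer it for every $k$.
\ms\nin
{\bf Theorem~1.} {\it Suppose $k$ has finite transcendence degree $d$ over its prime field. Then there is a projective variety $X$ of dimension $d+4$ over $k$ which is not rationally chain connected, and such that $x\sim y$ for all $x,y\in X(k)$.}
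\ms
The variety $X$ is obtained from a ruled variety by gluing along correspondences, and is not normal. It is classical that such a gluing can produce chains of unbounded length: one identifies two sections of $C\times\PP^1$, with $C$ an elliptic curve, by a translation of infinite order. (See \cite[IV.4]{Ko} for equivalence relations generated by families of curves.) The new point is that finitely many correspondences can carry {\it every} $k$-point into one fixed divisor. This comes from the following property of the Cremona group.
\sk
Set $\TT:=\{x_1\cdots x_n\ne0\}\subset\A^n$. By a {\it move} we mean a transposition of two coordinates, or one of the maps
$$x_i\mapsto x_i\pm1,\qquad x_i\mapsto x_ix_j^{\pm1}\quad(i\ne j),$$
where the other coordinates are unchanged. Each move is a birational map of $\A^n$ which restricts to an open immersion $\TT\to\A^n$.
\ms\nin
{\bf Proposition~1.} {\it Let $k,d$ be as in Theorem~$1$, and $n\ges d+3$. Then any point of $\TT(k)$ is taken out of $\TT$ by a finite sequence of moves. Consequently no point of $\A^n(k)$ lies in the domain of definition of all the elements of the finitely generated group generated by the moves.}
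\ms
By contrast, a single dominant rational self-map over $\QQ$ always has algebraic points with well-defined forward orbit, by Amerik \cite{Am}. From Theorem~1 we deduce the following.
\ms\nin
{\bf Corollary~1.} {\it For an algebraically closed field $k$, the following are equivalent.
\sk\nin
{\rm(a)} Any projective variety $X$ over $k$ with $x\sim y$ for all $x,y\in X(k)$ is rationally chain connected.
\sk\nin
{\rm(b)} The transcendence degree of $k$ over its prime field is infinite.}
\ms
On smooth projective varieties, chains of rational curves can single out the algebraic points of a curve.
\ms\nin
{\bf Theorem~2.} {\it Suppose $k$ has characteristic zero and finite transcendence degree. Then there are a smooth projective variety $Y$, a locally closed curve $T\subset Y$ and a point $o\in Y(k)$, all defined over $k$, such that for any algebraically closed $\Omega\supset k$ and any $x\in T(\Omega)$,}
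$$x\sim o\iff x\in T(k).$$
\sk
Thus the family $Y\times T\to T$ has two sections which are $R$-equivalent in every closed fiber, but not in the geometric generic fiber. For N\'eron--Severi groups the situation is the opposite: some closed fiber behaves like the geometric generic one, by Andr\'e \cite{An} and Maulik and Poonen \cite{MP} (see also \cite{BBU} for Hodge generic points). Theorem~2 shows that these specialization theorems have no analogue for $R$-equivalence.
\sk
We do not know whether $X$ in Theorem~1 can be taken normal or smooth in characteristic zero. In particular we do not settle Bogomolov's question whether every algebraic point of a K3 surface lies on a rational curve (see \cite{BM}, \cite{BT}, and Remark~(3.6)(ii) below).
\sk
Section~1 treats the moves and contains the proof of Proposition~1. Section~2 explains how to realize correspondences by chains of rational curves on smooth varieties. Section~3 contains the proofs of the theorems and of the corollary.

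\bs\bs
\centerline{\bf 1. A finitely generated group of Cremona transformations}
\bs\nin
This section describes a set of polynomials which can be computed by moves, and which is large enough to vanish at any point of small transcendence degree.
\ms\nin
{\bf 1.1.~The sets $M_m$.} Let $G_m$ be the group of automorphisms of the affine $m$-space over $\Z$ generated by the permutations of the coordinates and the maps $x_i\mapsto x_i+P$, where $P$ is a polynomial with integer coefficients in the variables other than $x_i$. Put $M_0:=\{1\}$. For $m\ges1$, let $M_m\subset\Z[x_1,\dots,x_m]$ be the multiplicative set generated by the polynomials
$$(ux_m+v)\circ\tau\qquad\bigl(u\in M_{m-1},\ v\in\Z[x_1,\dots,x_{m-1}],\ \tau\in G_m\bigr).\leqno(1.1.1)$$
It is stable under composition with elements of $G_m$.
\sk
Fix $n$ and a field $k$. Let $S\subset\TT(k)$ be the set of points which stay in $\TT$ under all finite sequences of moves. Every move maps $S$ into itself.
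\ms\nin
{\bf Lemma~1.2.} {\it Let $0\les m\les n$, $f\in M_m$ and $a\in S$. Then
\sk\nin
{\rm(i)} $f(a)\ne0$.
\sk\nin
{\rm(ii)} If $m<n$, the points obtained from $a$ by multiplying $a_{m+1}$ by $f(a)^{\pm1}$ belong to $S$.}
\ms\nin
{\it Proof.} Let $\mu$ be a monomial in the variables other than $x_i$. Dividing $x_i$ by $\mu$, adding $\pm1$, and multiplying by $\mu$ is a sequence of moves. So $S$ is stable under $x_i\mapsto x_i\pm\mu$. Hence it is stable under $G_m$ acting on the first $m$ coordinates.
\sk
We argue by induction on $m$, the case $m=0$ being trivial. The operation in (ii) does not change the first $m$ coordinates, so it suffices to treat $f$ as in (1.1.1). Apply $\tau$ to $a$, multiply the $m$th coordinate by $u$, and add $v$ to it. These three operations and their inverses preserve $S$, by the first paragraph and by (ii) for $m-1$. The $m$th coordinate of the resulting point is $f(a)$, and (i) follows. Now multiply or divide the coordinate of index $m+1$ by the $m$th one, and undo the three operations. As they involve only the first $m$ coordinates, we obtain (ii).
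\ms\nin
{\bf Lemma~1.3.} {\it Let $L$ be a field and $a\in L^m$. Suppose the subring of $L$ generated by $a_1,\dots,a_m$ has Krull dimension at most $m-2$. Then $f(a)=0$ for some $f\in M_m$.}
\ms\nin
{\it Proof.} We may suppose that the $a_i$ generate $L$. Let $e$ be its transcendence degree over the prime field. Any finitely generated ring with field of fractions $L$ has dimension $\delta$, where $\delta=e+1$ in characteristic zero and $\delta=e$ otherwise. We use induction on $\delta$, and we are free to replace $a$ by $\tau(a)$ with $\tau\in G_m$.
\sk
We first arrange that $a_1,\dots,a_{m-1}$ generate the field $L$. Since the prime field is perfect, the $a_i$ contain a separating transcendence basis, see \cite[Ch.~II, Thms.~30 and 31]{ZS}. As $e\les m-2$, we may permute the coordinates so that $L$ is finite and separable over the subfield $L_0$ generated by $a_1,\dots,a_{m-2}$.
\sk
If $L_0$ is infinite, then so is the ring generated by $a_1,\dots,a_{m-2}$. It therefore contains an element $c$ with $L=L_0(a_{m-1}+ca_m)$, and we replace $a_{m-1}$ by $a_{m-1}+ca_m$.
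\sk
Suppose $L_0$ is finite with $q$ elements. Put $L_1:=L_0(a_m)$ and $r:=[L_1:L_0]$. For a prime $\ell$ dividing $[L:L_0]$, let $L^{(\ell)}$ be the subfield with $[L:L^{(\ell)}]=\ell$, and consider
$$\{c\in L_1\mid a_{m-1}+c\in L^{(\ell)}\}.$$
This set is empty if $L_1\subset L^{(\ell)}$, since $L=L_1(a_{m-1})$. Otherwise $\ell$ divides $r$, and the set is either empty or a coset of $L_1\cap L^{(\ell)}$, which has $q^{r/\ell}$ elements. Since $\sum_{\ell\mid r}q^{r/\ell}<q^r$, there is $c\in L_1$ with $L=L_0(a_{m-1}+c)$. This $c$ is a polynomial with integer coefficients in $a_1,\dots,a_{m-2},a_m$, and we replace $a_{m-1}$ by $a_{m-1}+c$.
\sk
Now let $B$ be the ring generated by $a_1,\dots,a_{m-1}$. It has dimension $\delta$, and $ba_m\in B$ for some nonzero $b\in B$. Let ${\mathfrak q}_1,\dots,{\mathfrak q}_s$ be the primes of $B$ minimal over $b$. (There are none if $\delta=0$.) We have
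$$\dim B/{\mathfrak q}_i\les\delta-1\les(m-1)-2,$$
so the inductive hypothesis gives $u_i\in M_{m-1}$ with $u_i(a)\in{\mathfrak q}_i$. A suitable power $u$ of $u_1\cdots u_s$ satisfies $u(a)\in bB$. Then $u(a)a_m=-v(a)$ for some $v\in\Z[x_1,\dots,x_{m-1}]$, and we take $f:=ux_m+v$.
\ms\nin
{\bf 1.4.~Proof of Proposition~1.} The coordinates of a point $a\in k^n$ generate a ring of dimension at most $d+1\les n-2$. By Lemma~(1.3), some element of $M_n$ vanishes at $a$. So $S$ is empty by Lemma~(1.2)(i), which is the first assertion.
\sk
Hence for any $a\in k^n$ there is a composition $g$ of moves (possibly the identity) which is a local isomorphism at $a$ and such that some coordinate $x_i$ vanishes at $g(a)$. The move $x_j\mapsto x_j/x_i$ is not defined at $g(a)$, so its composition with $g$ is not defined at $a$.

\bs\bs
\centerline{\bf 2. Correspondences and chains of rational curves}
\bs\nin
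This section collects some elementary facts about chains, and constructs smooth varieties whose chains follow a given correspondence. The letter $\Omega$ denotes an algebraically closed extension of $k$, and $\PP(H)$ is the space of lines in a vector space $H$.
\ms\nin
{\bf 2.1.~Two facts about chains.} (i) If $x,y\in X(k)$ and $x\sim y$ over $\Omega$, then $x\sim y$ over $k$. Indeed, the sequences of $m$ morphisms $\PP^1\to X$ which link $x$ to $y$ through the images of $0$ and $\infty$ form a scheme locally of finite type over $k$. If it is nonempty, it has a $k$-point.
\sk
(ii) Let $O$ be the local ring of a smooth curve over $k$ at a closed point, and $K$ its field of fractions. Given a morphism $\PP^1_K\to X_K$, the images of two points of $\PP^1(K)$ specialize to points $x,y\in X(k)$ with $x\sim y$. Indeed, the morphism extends to a successive blow-up of $\PP^1_O$ at closed points, whose closed fiber is a tree of projective lines.
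\ms\nin
{\bf 2.2.~Linear spans.} We say that a projective embedding $V\subset\PP(H)$ is {\it $m$-independent} if every subscheme $\xi\subset V_\Omega$ of length $l\les m$ spans a linear space $\langle\xi\rangle$ of dimension $l-1$. Any embedding becomes $m$-independent after composing it with a Veronese map of degree $m$. In this case the spans of the subschemes of a fixed length $l\les m$ form a projective bundle over $\Hilb^l(V)$. Counting dimensions, we also get
$$\langle\xi\rangle\cap\langle\xi'\rangle=\langle\xi\cap\xi'\rangle\quad\hbox{if}\quad{\rm length}\,\xi+{\rm length}\,\xi'\les m.\leqno(2.2.1)$$
\sk
In the rest of this section $k$ has characteristic zero.
\ms\nin
{\bf Lemma~2.3.} {\it Let $X$ be a proper closed subset of $\PP^N$, and $\ell$ a nonzero linear form such that $X_\ell:=X\setminus\{\ell=0\}$ is nonempty and connected. Then there are a smooth projective variety $Y$, a morphism $\rho:Y\to\PP^N$ and a locally closed embedding $\iota:X_\ell\to Y$ with $\rho\iota={\rm id}$, such that $\rho$ maps every rational curve on $Y_\Omega$ either to a point or into $X_\Omega$.}
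\ms\nin
{\it Proof.} Take $m$ such that the ideal of $X$ is generated in degrees less than $m$, and let $F_1,\dots,F_s$ be a basis of its part of degree $m$. The rational map
$$\psi:=(\ell^m:F_1:\dots:F_s):\PP^N\dashrightarrow\PP^s$$
is defined outside $X\cap\{\ell=0\}$. It is injective on $\PP^N\setminus X$, and sends $X_\ell$ to the point $b:=(1:0:\dots:0)$.
\sk
Choose an abelian variety $B$ with a finite surjective morphism $\beta:B\to\PP^s$. After a translation and a projective transformation, $\beta$ is \'etale at $0$ and $\beta(0)=b$. Put $U:=\{\ell\ne0\}\subset\PP^N$. The fiber product $U\times_{\PP^s}B$ is \'etale over $U$, hence smooth, along the connected set $X_\ell\times\{0\}$. So this set lies in a unique irreducible component. Let $Y_0$ be the closure of that component in $\PP^N\times B$, and $Y\to Y_0$ a projective resolution which is an isomorphism over the smooth locus \cite{Hi}. This defines $\rho$ and $\iota$.
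\sk
A rational curve $R\subset Y_\Omega$ maps to a point of $B_\Omega$. Thus $\psi$ is constant on $\rho(R)\setminus X_\Omega$. By the injectivity of $\psi$ this set has at most one point, and the lemma follows.
\ms\nin
{\bf 2.4.~Correspondences.} Let $\Gamma\subset\A^n\times\A^n$ and $W\subset\A^n$ be closed subsets over $k$, with $W$ nonempty. Let $\Gb$ be the closure of $\Gamma$ in $(\PP^1)^n\times(\PP^1)^n$. A {\it path} is a finite sequence of points of $\A^n(\Omega)$ in which any two consecutive points form an element of $\Gamma$ in one order or the other. A subset $\Sigma\subset\A^n(\Omega)$ is {\it saturated} if
$$p\in\Sigma\iff q\in\Sigma\qquad\hbox{for all}\ (p,q)\in\Gb(\Omega).$$
Fix a smooth plane quartic $C$ over $k$ with a finite morphism $C\to\PP^1$, and put
$$V:=C^n,\qquad\varphi:V\to(\PP^1)^n,\qquad V':=\varphi^{-1}(\A^n).$$
\ms\nin
{\bf Proposition~2.5.} {\it There are a smooth projective variety $Y$ over $k$, a point $o\in Y(k)$ and a locally closed embedding $\iota:V'\to Y$, such that the following hold for $v\in V'(\Omega)$.
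\sk\nin
{\rm(a)} If there is a path from $\varphi(v)$ to a point of $W$, then $\iota(v)\sim o$.
\sk\nin
{\rm(b)} If $\varphi(v)$ lies in a saturated set disjoint from $W$, then $\iota(v)\not\sim o$.}
\ms\nin
{\it Proof.} A high power of the ample line bundle $\varphi^*{\mathcal O}(1,\dots,1)$ gives a $4$-independent embedding $V\subset\PP(H)$, together with a linear form $\ell$ whose zero set on $V$ is $V\setminus V'$. Regard $\PP(H)$ as a hyperplane of $\PP(H\oplus k)$, put $o':=[0,1]$, and extend $\ell$ so that $\ell(o')\ne0$.
\sk
Let $\Hc\subset\Hilb^2(V)$ be the closure of the set of pairs $\{v,w\}$ of distinct points of $V'$ with $(\varphi(v),\varphi(w))\in\Gamma$. The support of any $\xi\in\Hc$ has the form $\{v,w\}$, possibly with $v=w$, where $(\varphi(v),\varphi(w))\in\Gb$. Let $X_1$ be the union of the lines $\langle\xi\rangle$ for $\xi\in\Hc$. Let $X_2$ be the cone with vertex $o'$ over the closure of $\varphi^{-1}(W)$ in $V$. Put
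$$X:=V\cup X_1\cup X_2\subset\PP(H\oplus k).$$
Every irreducible component of $X$ meets the irreducible set $V'$, so $X_\ell$ is connected. Take $Y,\rho,\iota$ from Lemma~(2.3), and set $o:=\iota(o')$.
\sk
A path starting at $\varphi(v)$ lifts to a sequence in $V'(\Omega)$ starting at $v$. Under the hypothesis of (a), this gives a chain of lines in $X_\Omega$ from $v$ to $o'$ in which consecutive lines meet at points of $V'$. On each of these lines $\iota$ extends to a morphism to $Y_\Omega$. This proves (a).
\sk
For (b), let $\Sigma$ be the given saturated set. Put $N:=\varphi^{-1}(\Sigma)$, and let $\Lambda\subset\PP(H)(\Omega)$ be the union of the spans of all subschemes of $V_\Omega$ of length at most $2$ supported in $N$. Then $v\in\Lambda$ and $o'\notin\Lambda$, and $\Lambda\cap V=N$ by (2.2.1). By Lemma~(2.3), a chain from $\iota(v)$ to $o$ would project to a chain in $X_\Omega$ from $v$ to $o'$. So it suffices to show that any rational curve $R\subset X_\Omega$ which meets $\Lambda$ is contained in $\Lambda$.
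\sk
There is no rational curve on $V$. If $R\subset X_2$, it follows that $R$ is the line joining $o'$ to a point $w$ in the closure of $\varphi^{-1}(W)$. This line meets $\PP(H)$ only at $w$, so $w\in N$. Since $\varphi^{-1}(W)$ is closed in $V'$, this contradicts $\Sigma\cap W=\emptyset$. Therefore $R\subset X_1$ and $R\not\subset V$.
\sk
By (2.2.1), each point of $R\setminus V$ lies on $\langle\xi\rangle$ for a unique $\xi\in\Hc$. As the characteristic is zero, we get a rational map $R\dashrightarrow\Hc$. Its composition with $\Hc\to{\rm Sym}^2V$ is constant. For otherwise a curve of degree at most $2$ over $\PP^1$ would map onto $C$, and then $C$ would have gonality at most $2$ (see \cite[Prop.~A.1]{Po}), whereas a smooth plane quartic has gonality $3$.
\sk
Hence $R$ lies in the union of the lines $\langle\xi\rangle$ for those $\xi\in\Hc$ which have a fixed support $\{w_1,w_2\}$, this union being closed. Since $R$ meets $\Lambda$, one of $w_1,w_2$ belongs to $N$ by (2.2.1). Then both do, because $\Sigma$ is saturated. Thus $R\subset\Lambda$, and (b) is proved.

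\bs\bs
\centerline{\bf 3. Proofs of the theorems}
\bs\nin
This section derives Theorem~1 and Corollary~1 from Proposition~1, and Theorem~2 from Proposition~(2.5). In (3.1) to (3.4) the characteristic is arbitrary.
\ms\nin
{\bf 3.1.~Construction of the variety in Theorem~1.} Put $n:=d+3$. Let $g_1,\dots,g_r$ be the distinct moves of $\A^n$ over $k$, and $g_0:={\rm id}$. Take an elliptic curve $C$ with a finite morphism to $\PP^1$. Put $V:=C^n$, with the induced finite morphism $\varphi:V\to(\PP^1)^n$, and fix a $(2r+2)$-independent embedding $V\subset\PP(H)$.
\sk
Over an algebraic closure of $k(x_1,\dots,x_n)$, choose points $v_j$ of $V$ with $\varphi(v_j)=g_j(x)$. Let $\Eb\subset V^{r+1}$ be the Zariski closure over $k$ of $(v_0,\dots,v_r)$. It is a variety of dimension $n$, and its projections $p_j:\Eb\to V$ are dominant and pairwise distinct. Choose a dense affine open subset $E\subset\Eb$ such that
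\sk\nin
(a) $p_0$ is quasi-finite on $E$, and $\varphi p_0(E)\subset\TT$, so that $\varphi p_j=g_j\varphi p_0$ on $E$;
\sk\nin
(b) the points $p_0(e),\dots,p_r(e)$ are distinct for every $e\in E$;
\sk\nin
(c) each $p_j|_E$ lifts to a morphism $u_j:E\to H\setminus\{0\}$.
\sk\nin
Let $D\subset V$ be the support of an effective ample divisor with $V\setminus D\subset p_0(E)$. Replacing $E$ by its affine open subset $E\setminus p_0^{-1}(D)$, we obtain moreover
\sk\nin
(d) $p_0(E)=V\setminus D$.
\sk
Choose a regular function $s$ on $V\setminus D$ having a pole along every component of $D$. Let $(h_2,\dots,h_N)$ be a closed embedding of $E$ in an affine space, and put
$$h_0:=(s\circ p_0)^M,\qquad h_1:=1,\qquad h:=(h_0,\dots,h_N):E\to H':=k^{N+1},$$
where the integer $M>0$ will be fixed in (3.2). Choose distinct $t_1,\dots,t_r\in k$, and put $t_0:=\infty$. We define a morphism $f:E\times\PP^1\to\PP(H\oplus H')$ by
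$$f(e,t):=\Bigl[\,t\,u_0(e)+\sum_{j=1}^r\frac{u_j(e)}{t-t_j}\,,\ h(e)\Bigr].\leqno(3.1.1)$$
Regarding $V\subset\PP(H)$ as a subvariety of $\PP(H\oplus H')$, we have $f(e,t_j)=p_j(e)$ for $0\les j\les r$. The vectors $u_j(e)$ are linearly independent by (b), so the $H$-component of $f(e,t)$ never vanishes. For $t\notin\{t_0,\dots,t_r\}$, the $H'$-component determines $e$, and the coefficient of $u_0(e)$ then determines $t$.
\sk
Let $X$ be the closure of the image of $f$. It is a projective variety of dimension $n+1=d+4$ containing $V$.
\ms\nin
{\bf 3.2.~Proof of Theorem~1: points over $k$.} Put $o:=[0,(1,0,\dots,0)]$. We first show that, for large $M$, the cone over $D$ with vertex $o$ is contained in $X$.
\sk
Let $D_1$ be a component of $D$. Extend its valuation along $p_0$ to a discrete valuation $w$ of $k(E)$, with uniformizer $\pi$. Write $u_0=\pi^\mu u$, where $u$ is integral at $w$ and has nonzero reduction $\bar u$. Then $[\bar u]$ lies over the generic point of $D_1$. For $c\in k^*$, substitute $t=c\,h_0\pi^{-\mu}$ in (3.1.1) and divide by $h_0$. We get the $k(E)$-point
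$$\Bigl[\,cu+\sum_{j=1}^r\frac{u_j}{h_0(t-t_j)}\,,\ \Bigl(1,\frac{h_1}{h_0},\dots,\frac{h_N}{h_0}\Bigr)\Bigr]$$
of $X$. Since $w(s\circ p_0)<0$, we can take $M$ so large that $w(t)<0$ and that $u_j/h_0$ and $h_i/h_0$ reduce to zero for $i,j\ges1$. The above point then specializes to $[c\bar u,(1,0,\dots,0)]$. As $c$ is arbitrary and $X$ is closed, $X$ contains the cone over $D_1$. We fix $M$ so that this holds for all components of $D$.
\sk
We next show that $v\sim o$ for every $v\in V(k)$. This is now clear if $v\in D$. If $v\notin D$, then $\varphi(v)\in\TT$, and $v=p_0(e)$ for some $e\in E(k)$ by (d). For each $j$, the rational curve $f(\{e\}\times\PP^1)$ joins $v$ to the point $p_j(e)$, which lies over $g_j(\varphi(v))$. Thus any sequence of moves can be followed by a chain of rational curves for as long as we stay outside $D$. By Proposition~1, some sequence of moves takes $\varphi(v)$ out of $\TT$. Since $\varphi(V\setminus D)\subset\TT$, the corresponding chain reaches $D$. So $v\sim o$.
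\sk
Finally, let $x\in X(k)$. The image of $f$ is dense in $X$, so $x$ is the specialization of $f(e,t)$ for some $K$-point $(e,t)$ of $E\times\PP^1$, with $K$ as in (2.1)(ii). Let $v\in V(k)$ be the specialization of $f(e,\infty)=p_0(e)$. Then $x\sim v$ by (2.1)(ii), and hence $x\sim o$.
\ms\nin
{\bf 3.3.~Proof of Theorem~1: generic points.} Let $\Omega$ have transcendence degree at least $n$ over $k$. Call an $\Omega$-point of $\Eb$ or $V$ {\it generic} if its field of definition has transcendence degree $n$ over $k$. The generic points of $\Eb$ lie in $E$. For each $j$, a point $e$ is generic if and only if $p_j(e)$ is. Put
$$X^\circ:=\{f(e,t)\mid e\in E(\Omega)\ \hbox{generic},\ t\in\PP^1(\Omega)\}.$$
This set is nonempty, and does not contain $o$, whose $H$-component is zero. It is therefore enough to prove that any rational curve on $X_\Omega$ which meets $X^\circ$ is contained in $X^\circ$.
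\sk
Let $Z\subset\Eb\times\Hilb^{r+1}(V)\times X$ be the closure of the set of triples
$$\bigl(e,\{p_0(e),\dots,p_r(e)\},f(e,t)\bigr)\qquad(e\in E,\ t\in\PP^1).$$
The projection $Z\to X$ is surjective. Since $\PP^1$ is proper, the part $Z_E$ of $Z$ over $E$ consists of the displayed triples only. For every $(e,\xi,x)\in Z(\Omega)$, the subscheme $\xi$ is supported in $\{p_0(e),\dots,p_r(e)\}$, and the $H$-component of $x$ lies in the affine cone over $\langle\xi\rangle$. Indeed, both conditions are closed and hold on $Z_E$. We claim that
$$(e,\xi,x)\in Z(\Omega),\ \ x\in X^\circ\quad\Longrightarrow\quad e\ \hbox{is generic}.\leqno(3.3.1)$$
To see this, write $x=f(e',t')$ with $e'$ generic. The $H$-component of $x$ is nonzero, and gives a point which lies both in $\langle\xi\rangle$ and in the span of the $p_j(e')$. By (2.2.1), we have $p_i(e)=p_j(e')$ for some $i,j$. So $e$ is generic.
\sk
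Let $X'$ be the complement in $X$ of the image of $Z\setminus Z_E$. It is open, it is contained in the image of $f$, and $X^\circ\subset X'(\Omega)$ by (3.3.1).
\sk
Now let $R\subset X_\Omega$ be a rational curve meeting $X^\circ$. Then $R\cap X'$ is dense in $R$. If the $H'$-component vanished identically on $R$, then $R$ would lie in the abelian variety $V_\Omega$, which is impossible. Hence the projection to $\PP(H')$ maps a dense open subset of $R$ into the locally closed subvariety $[h(E)]\cong E$. The composition of this map with $p_0$ is constant, since $V$ is an abelian variety. By (a), the map itself is constant, say with value $e$. Therefore $R=f(\{e\}\times\PP^1)$. As $R$ meets $X^\circ$, the point $e$ is generic by (3.3.1), and $R\subset X^\circ$. Theorem~1 is proved.
\ms\nin
{\bf 3.4.~Proof of Corollary~1.} Theorem~1 shows that (a) implies (b). The converse is standard. Assume (b), and let $X$ be as in (a). It is defined over an algebraically closed subfield $k_0\subset k$ of finite transcendence degree. Two points $x,y\in X(\Omega)$ are defined over an algebraically closed subfield $k_1\subset\Omega$ of finite transcendence degree over $k_0$. By (b) there is an embedding $k_1\to k$ over $k_0$. It turns $x,y$ into $k$-points, which are joined by a chain. By (2.1)(i) we get $x\sim y$ over $k_1$, and hence over $\Omega$.
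\ms\nin
{\bf 3.5.~Proof of Theorem~2.} Let $\theta_1,\dots,\theta_d$ be a transcendence basis of $k$ over $\Q$. Put $n:=d+5$, and denote the coordinates of $\A^n$ by $(\lambda,y,z,a,c_0,\dots,c_d)$. Let $\Gamma$ be the union of the graphs of the following maps, where the coordinates not shown are unchanged:
$$\begin{array}{lll}
(1)&(y,z)\mapsto(y+1,z+1),&\\[2pt]
(2)&(y,z)\mapsto(\lambda y,c_0z),\quad(y,z)\mapsto(\theta_iy,c_iz)&(1\les i\les d),\\[2pt]
(3)&a\mapsto a+1,&\\[2pt]
(4)&c_i\mapsto c_i+1,\ \hbox{restricted to}\ \{y=z=0\}&(0\les i\les d).
\end{array}$$
Put
$$W:=\{y=0,\ z=(2a-1)(3a-1)\},\qquad\sigma(\lambda):=(\lambda,0,0,0,\tfrac12,\dots,\tfrac12).$$
The polynomial $(2a-1)(3a-1)$ has no root in $\Z$, but it has a root modulo every nonzero integer, by the Chinese remainder theorem. (This is a familiar way of expressing non-vanishing by an equation, compare \cite{DL}.)
\sk
Let $\lambda\in k^*$. We construct a path from $\sigma(\lambda)$ to $W$. There is a nonzero polynomial $P$ in $d+1$ variables with integer coefficients such that $P(\lambda,\theta_1,\dots,\theta_d)=0$. Choose $c\in(\frac12+\Z)^{d+1}$ with $P(c)\ne0$. After multiplying $P$ by a nonzero integer, we have $P(c)=(2a-1)(3a-1)$ for some $a\in\Z$. Starting from $\sigma(\lambda)$, we reach these values of $a$ and $c$ by (3), (4) and their inverses. For a monomial $\mu$, conjugating (1) by a product of maps of type (2) gives the translation of $(y,z)$ by $(\mu(\lambda,\theta),\mu(c))$. Using such translations and their inverses, we reach $(y,z)=(P(\lambda,\theta),P(c))$. The resulting point lies in $W$.
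\sk
Now let $\lambda\in\Omega\setminus k$. Let $\Sigma$ be the set of points
$$\bigl(\lambda,P(\lambda,\theta),P(c),a,c\bigr),$$
where $P$ is a Laurent polynomial with integer coefficients, $a\in\Z$, and $c\in(\frac12+\Z)^{d+1}$. It contains $\sigma(\lambda)$. Since $\lambda,\theta_1,\dots,\theta_d$ are algebraically independent, a point of $\Sigma$ with $y=0$ has $P=0$, and hence $z=0$. This shows that $\Sigma\cap W=\emptyset$, and that $\Sigma$ is stable under the maps (4) and their inverses where these are defined. It is clearly stable under (1), (2), (3) and their inverses.
\sk
The maps (1), (3), (4) are restrictions of automorphisms of $\A^n$ to closed subsets. The maps (2) fix $\lambda$ and $c$, and induce automorphisms of the open set $\{\lambda c_0\cdots c_d\ne0\}$, which contains $\Sigma$. It follows that a pair in $\Gb(\Omega)$ with one member in $\Sigma$ belongs to $\Gamma$. So $\Sigma$ is saturated.
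\sk
Take $Y,o,\iota$ from Proposition~(2.5). Choose $v_*\in C^{n-1}(k)$ over the point $(0,0,0,\frac12,\dots,\frac12)$. Let $C^*\subset C$ be the inverse image of $\PP^1\setminus\{0,\infty\}$, and put
$$T:=\iota(C^*\times\{v_*\}).$$
A point $x\in T(\Omega)$ lies over $\sigma(\lambda)$ for some $\lambda\in\Omega^*$, and it is defined over $k$ if and only if $\lambda\in k$. Theorem~2 now follows from Proposition~(2.5).
\ms\nin
{\bf Remarks~3.6.} (i) In (3.3) the morphism $Z\to X$ is proper and birational. Its fiber over a generic point of $V$ is finite by (3.3.1), and has at least $r+1$ points. So $X$ is not normal, by Zariski's main theorem.
\ms
(ii) Suppose a {\it smooth} variety $X$ had the properties of Theorem~1 in characteristic zero. Its maximal rationally connected fibration is proper over a dense open subset $U$ of a projective base, see \cite[IV.5]{Ko}. This base has positive dimension, and is not uniruled by \cite{GHS}. A chain leaving the fiber over a point of $U(k)$ gives a rational curve in the base through that point. One would thus obtain a non-uniruled variety with a rational curve through every $k$-point of a dense open subset, which is the phenomenon in Bogomolov's question. Our constructions use chains of unbounded length made of curves of bounded degree, and give no information about it.
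\ms
(iii) Proposition~(2.5) also shows that the relation $\sim$ is algorithmically undecidable on the $\QQ$-points of a suitable smooth projective variety. By \cite{Ma} there is a polynomial $P(b,a_1,\dots,a_m)$ over $\Z$ such that the set of $b\in\Z$ for which $P(b,a)=0$ has an integral solution is not recursive. Take $W:=\{P=0\}$, and let $\Gamma$ be the union of the graphs of the maps $a_i\mapsto a_i+1$. The sets $\{b\}\times\Z^m$ are saturated, so a point over $(b,0,\dots,0)$ is joined to $o$ exactly when $b$ belongs to this non-recursive set.

\end{document}
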